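\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\setenumerate{label=(\roman*)}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\tr}{\operatorname{tr}}

\title{Revealed Preferences with Unknown Measurement Error:\\ Four Observations Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do the violations of revealed preference found in consumer panels come from the consumers or from the measurements? We show that four observations per consumer settle this question and that three do not. Preferences are unrestricted and may be correlated with budgets. Errors in quantities are centered and serially independent, with unknown distributions that may vary across consumers and budgets. Suppose that the actual population has Lipschitz behavior. Then four observations determine whether every consumer has a symmetric Slutsky matrix, whatever the errors. If the actual errors are also complete, as every classical error is, then four observations determine whether every consumer maximizes utility, and they identify the distribution of the error-free panel. Neither condition is imposed on rival explanations of the data. Without completeness, the largest mean violation of Slutsky negativity that $T$ observations can hide is of order $T^{-2}$. We give a test with finite-sample size control that is consistent against every detectable alternative. We also give a four-budget experiment that detects asymmetry at the minimax rate, which does not depend on the number of goods.
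\end{abstract}

\section{Introduction}

A consumer whose recorded choices violate the generalized axiom of revealed preference (GARP) may have failed to maximize utility, or she may have been recorded badly. Telling the two cases apart has been an aim of the revealed-preference (RP) literature since \citet{V85}, whose test needs the distribution of the error. \citet{AK} dispense with that distribution. They leave preferences unrestricted, ask only that errors be centered, and obtain a test that guards against false rejections.

A centered error, however, can absorb systematic behavior. We exhibit a population, recorded without error, in which every consumer violates the weak axiom and which still satisfies their trembling-hand null hypothesis at every panel length. The original question therefore remains. Can a short and noisy panel reveal whether individuals are rational, when neither their preferences nor the shape of their errors is known?

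We show that it can, and we find the shortest panel that does so. To centering we add that, given the consumer, her observations are independent draws from a fixed distribution. Each consumer has her own demand function, her own distribution of budgets, and her own error distribution at each budget. These objects may be related in any way. Budgets are continuously distributed, so no choice is ever measured twice.

Our main result, Theorem~\ref{t:main}, concerns an actual population that has Lipschitz behavior and complete errors. Completeness holds for every classical additive error, for the usual multiplicative errors, and for many nonclassical ones. \emph{With four observations per consumer, such a population is rational if and only if every population that generates the same data is rational.} The two conditions restrict only the truth. A rival explanation may use discontinuous demands and arbitrary consumer-specific errors. Hence the analyst need not assume either condition in order to test.

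GARP restricts cycles of every length, and a smooth demand can be free of short cycles while having long ones \citep{Sh}. The proof therefore splits rationality into two parts. The first is Slutsky symmetry. The asymmetry of the Slutsky matrix is quadratic in demand, so its square is quartic, and four centered reports measure a quartic without bias. This part needs no completeness (Theorem~\ref{t:sym}). The second part is the weak axiom, which is an inequality and cannot be read from a few moments of demand. Here completeness makes the data satisfy a further family of quartic identities, and these force every rival to have the true error distributions. The same step identifies the law of the error-free panel, and with it the true GARP pass rate (Theorem~\ref{t:rec}).

None of the hypotheses can be dropped. With three observations, a population in which everyone violates the weak axiom can be indistinguishable from a rational one. Without Lipschitz demand, or without completeness, no finite panel is enough. The loss from incompleteness is small: the largest mean violation of negativity that $T$ observations can hide is of order exactly $T^{-2}$.

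We turn these results into two tests. The first controls size in every sample, assumes no smoothness, and is consistent against every population that any test can detect. The second is an explicit statistic for an experiment with four budgets per subject. It detects asymmetry at the minimax rate, and no fixed number of additional budgets improves that rate.

Our scope is narrower than that of \citet{AK} in two respects. We study static utility maximization only. We also take budgets to be observed, as they are in experiments, or to be measured with an error whose distribution is known.

\subsection*{Outline}
Section~\ref{s:det} collects the deterministic theory, and Section~\ref{s:model} adds measurement error. Section~\ref{s:rec} studies recoverability. Section~\ref{s:main} states the main result and shows that it is sharp. Section~\ref{s:test} constructs the tests, and Section~\ref{s:data} discusses particular errors. Section~\ref{s:lit} reviews earlier work, and Section~\ref{s:con} concludes. The proofs are in the Appendix.

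\section{The Revealed-Preference Methodology and the Slutsky Conditions}\label{s:det}

There are $L=n+1\ge2$ goods, and the last is a numeraire with price one. A budget is a point $b=(p,y)$ of $B=\R^n_{++}\times\R_{++}$. A \emph{demand} is a Borel map $x$ on $B$ with
\[
x(b)\in X(b)=\{x\in\R^n_+:p\cdot x\le y\}.
\]
The remaining income is spent on the numeraire. The money left over at $b'=(p',y')$ after buying the bundle chosen at $b$ is
\[
\sigma(b,b')=y'-y-(p'-p)\cdot x(b).
\]
A \emph{strict cycle} of length $m$ is a list $b_0,\dots,b_m=b_0$ with $\sigma(b_j,b_{j+1})>0$ for all $j<m$.

\begin{defn}[Rationality]
A demand is \emph{rational} if some set of budgets of full Lebesgue measure contains no strict cycle. It satisfies the \emph{weak axiom} if some such set contains no strict cycle of length two.
\end{defn}

Any demand that maximizes a locally nonsatiated utility is rational. Conversely, if a rational demand is sampled at continuously distributed budgets, then ties have probability zero. The sample thus satisfies GARP almost surely, and a concave utility rationalizes it \citep{Af,V82}.

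The Slutsky matrix is $S=D_px+(\partial_yx)x^\top$. We need it for demands that may be discontinuous. A demand is \emph{approximately differentiable} at $b^\circ$ if there is an affine map $\ell$ such that, for every $\delta>0$, the set where $|x(b)-\ell(b)|>\delta|b-b^\circ|$ has density zero at $b^\circ$. We then compute $S(b^\circ)$ from $\ell$.

\begin{lem}\label{l:slutsky}
\begin{enumerate}
\item Let $x$ be approximately differentiable at $b^\circ$. If $x$ satisfies the weak axiom, then $v^\top S(b^\circ)v\le0$ for all $v$. If $x$ is rational, then $S(b^\circ)$ is also symmetric.
\item Let $x$ be locally Lipschitz, with $S$ symmetric and negative semidefinite almost everywhere. Then $x$ is the demand function of some utility, and it has no strict cycle.
\end{enumerate}
\end{lem}

Part (i) adapts the classical arguments of \citet{KMS} and \citet{HR}. Part (ii) is the extension by \citet{Ho} of the theorem of \citet{HU}.

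\section{The Revealed-Preference Approach with Unknown Measurement Error}\label{s:model}

\subsection{Consumers and Populations}
An observation consists of a budget $b$ and a report $c\in\R^n$ of the quantities bought. A \emph{consumer} is a probability measure
\[
\kappa(db,dc)=f(b)\,db\;k_b(dc),
\]
where $f$ is the density of her budgets and $k_b$ is the law of her report at $b$. We write $k_b(g)=\int g\,dk_b$.

\begin{assumption}[Centered and Independent Errors]\label{a:1}
A consumer's observations $(b_t,c_t)$, $t=1,\dots,T$, are independent draws from her $\kappa$. The mean of $k_b$ is her true demand $x(b)\in X(b)$.
\end{assumption}

\begin{assumption}[Bounds]\label{a:2}
For almost every $b$, we have $\underline f(b)\le f(b)\le\overline f(b)$ and $\int|c|^2k_b(dc)\le M(b)$. The functions $\underline f,\overline f,M$ are known, positive and continuous, and $\overline f$ is integrable.
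\end{assumption}

Both assumptions are maintained throughout. For our examples we take the bounds wide enough that some smooth density $f_0$ lies between $\underline f$ and $\overline f$, and that $M(b)\ge2\sum_{l\le n}(y/p_l)^2$.

A \emph{population} $\Pi$ is a Borel probability measure on the set of consumers, which carries the topology of weak convergence. We use versions of $f(b)$, $k_b$ and $x(b)$ that are jointly measurable in $(\kappa,b)$. A population is \emph{rational} if almost all of its consumers have rational demands. A panel of length $T$ has the law
\[
P_T(\Pi)=\int\kappa^{\otimes T}\,\Pi(d\kappa).
\]
We write $\Pi\sim_T\tP$ when $P_T(\Pi)=P_T(\tP)$. This implies the same relation for every shorter panel.

\begin{example}[Centering Alone]
Theorem~\ref{t:sharp}(i) constructs two demands that violate the weak axiom and whose average $x^0$ is Cobb--Douglas. Give each to half of the population, draw budgets from $f_0$, and record choices exactly. Now declare $x^0(b_t)$ to be everyone's true consumption. The implied errors have mean zero given all the budgets, and they respect each budget constraint. So the trembling-hand null hypothesis of \citet{AK} holds for every $T$, although nobody is rational. Assumption~\ref{a:1} excludes this explanation, because its errors are serially correlated.
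\end{example}

\subsection{Conditions on the Actual Population}
By a \emph{box} we mean a compact rectangle in $B$ with nonempty interior.

\begin{defn}[Regularity]
A population is \emph{regular} if for each box $K$ there is a constant $\Lambda_K$ such that, for almost every consumer, $x$ and $f$ are $\Lambda_K$-Lipschitz on $K$.
\end{defn}

\begin{defn}[Completeness]
A population $\Pi$ is \emph{complete of order $r$} if the following holds for almost every $b$. Whenever $\Psi(k_b)$ is $\Pi$-integrable and the signed measure $\E_\Pi[\Psi(k_b)\,k_b^{\otimes r}]$ is zero, $\Psi(k_b)=0$ almost surely. It is \emph{complete} if it is complete of order one.
\end{defn}

If $k_b$ depends on the consumer only through $x(b)$, this is the familiar requirement that no nonzero function of the true choice have mean zero given the report. Completeness concerns one budget at a time. It places no limit on the dimension of preference heterogeneity.

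\section{Recoverability}\label{s:rec}

In each result below, $\Pi$ is the actual population. The rival $\tP$ need only satisfy Assumptions~\ref{a:1} and~\ref{a:2}.

\begin{thm}\label{t:rec}
Let $\Pi$ be complete, let $T\ge4$, and let $\tP\sim_T\Pi$. Then the array $(b_t,x(b_t),c_t)_{t\le T}$ has the same distribution under $\Pi$ and $\tP$.
\end{thm}

Thus any statistic that one would compute from error-free data has a point-identified distribution. Examples are the indicator of passing GARP, Afriat's efficiency index, the money pump of \citet{ELS}, and the demand bounds of \citet{V82}. No smoothness is involved.

The next result drops completeness. We write $\|\cdot\|$ for the Frobenius norm.

\begin{thm}\label{t:sym}
Let $\Pi$ be regular and let $\tP\sim_4\Pi$. Then $\tP$-almost every demand is approximately differentiable almost everywhere, and for almost every $b$,
\[
\E_{\Pi}\left[f(b)^4\,\|S(b)-S(b)^\top\|^2\right]=\E_{\tP}\left[f(b)^4\,\|S(b)-S(b)^\top\|^2\right].
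\]
In particular, almost all consumers have almost everywhere symmetric Slutsky matrices under $\Pi$ if and only if they do under $\tP$.
\end{thm}

The identified object is the mean of the squared asymmetry, so the violations of different consumers cannot cancel. To see why budgets may depend on preferences, put $z=fx$. Local averages of $f$ and $z$ are expectations under $\kappa$, and direct calculation gives
\begin{equation}\label{e:G}
f^2(S-S^\top)=G-G^\top,\qquad G=fD_pz-z(\nabla_pf)^\top+(\partial_yz)z^\top .
\end{equation}
The matrix $G$ is quadratic in $(f,z)$ and their first derivatives.

\section{The Empirical Content of Utility Maximization}\label{s:main}

\subsection{The Main Result}

\begin{thm}\label{t:main}
Let $\Pi$ be regular and complete, and let $\tP\sim_4\Pi$. Then $\Pi$ is rational if and only if $\tP$ is rational. If $\Pi$ is regular and complete of order $r$, the same conclusion holds whenever $\tP\sim_{2r+2}\Pi$.
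\end{thm}

In particular, suppose that a positive fraction of the consumers in such a population, however small, fails to maximize utility. Then no choice of preferences and of centered, serially independent errors reproduces the data. By Lemma~\ref{l:slutsky}, rationality of $\Pi$ means that almost every consumer has a utility function generating her demand at all budgets.

\begin{rem}
Only Lemma~\ref{l:slutsky}(ii) uses the whole budget space. If budgets range over an open subset of $B$, then Theorems~\ref{t:rec} and~\ref{t:sym} are unchanged. The data then determine whether all consumers satisfy the weak axiom and Slutsky symmetry on that subset.
\end{rem}

\subsection{Incomplete Errors}
Some errors destroy more information than others. Under \emph{all-or-nothing errors}, the report assigns the entire budget to a single good, and each good is selected with probability equal to its true budget share. These errors reveal only moments of demand. Even so, little can be hidden. Let $\lambda_+(S)$ be the positive part of the largest eigenvalue of a symmetric matrix $S$.

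\begin{thm}\label{t:neg}
\begin{enumerate}
\item Let $T\ge4$, and let a regular $\Pi$ satisfy $\Pi\sim_T\tP$ for some rational $\tP$. Then $S$ is symmetric under $\Pi$, and for every box $K$,
\[
\E_\Pi[\lambda_+(S(b))]\le CT^{-2}\quad\text{for almost every }b\in K.
\]
The constant $C$ depends only on $L$, $K$, $\Lambda_K$ and the bounds of Assumption~\ref{a:2}.
\item There are a box $K_0$ and a constant $c>0$ with the following property. For each $T\ge4$, some regular population is $\sim_T$ to a rational one, while more than $2/5$ of its consumers have $\lambda_+(S)\ge cT^{-2}$ throughout $K_0$. Its Lipschitz constants do not depend on $T$.
\end{enumerate}
\end{thm}

\subsection{Sharpness}
Theorem~\ref{t:neg}(ii) shows that Theorem~\ref{t:main} fails without completeness, at any panel length. The other hypotheses are needed as well.

\begin{thm}\label{t:sharp}
\begin{enumerate}
\item For $L\ge2$, there is a regular and complete population in which every consumer violates the weak axiom, and which is $\sim_3$ to a rational population.
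\item For $L\ge3$, there is a regular population in which every consumer's Slutsky matrix is asymmetric almost everywhere, and which is $\sim_3$ to a rational population.
\item For $L\ge3$ and every $T$, there is a population with discontinuous demands that is not rational and is $\sim_T$ to a rational population. Both are recorded without error.
\end{enumerate}
\end{thm}

The errors in part (i) are classical logistic errors in the budget shares. Four is therefore the exact threshold in each of Theorems~\ref{t:rec}--\ref{t:main} (for Theorem~\ref{t:sym}, when $L\ge3$).

\section{Econometric Framework}\label{s:test}

\subsection{Testing}
We observe independent panels $Z_1,\dots,Z_N$ drawn from $P_T(\Pi)$. Let $\varphi_1,\varphi_2,\dots$ enumerate the functions $\cos(v\cdot Z)$ and $\sin(v\cdot Z)$ with $v$ rational. Put $\Phi=(2^{-j/2}\varphi_j)_{j\ge1}$, which takes values in the unit ball of $\ell^2$. Let $\mu(\Pi)=\int\Phi\,dP_T(\Pi)$ and $\mathcal N=\{\mu(\tP):\tP\text{ is rational}\}$. Define
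\[
\mathrm{TS}_N=\sqrt N\,\operatorname{dist}\Big(\frac1N\sum_{i=1}^N\Phi(Z_i),\ \mathcal N\Big),\qquad c_\alpha=1+\sqrt{2\log(1/\alpha)}.
\]

\begin{thm}\label{t:test}
\begin{enumerate}
\item If $\Pi$ is rational, then $\Pr(\mathrm{TS}_N>c_\alpha)\le\alpha$ for every $N$.
\item If $\Pi$ is not $\sim_T$ to any rational population, then $\delta=\operatorname{dist}(\mu(\Pi),\mathcal N)>0$, and
\[
\Pr(\mathrm{TS}_N\le c_\alpha)\le\exp\left(-\tfrac12(\sqrt N\delta-c_\alpha-1)_+^2\right).
\]
\end{enumerate}
With $T=4$, part (ii) covers every regular and complete population that is not rational. It also covers every regular population that violates Slutsky symmetry.
\end{thm}

No test of level $\alpha$ has power above $\alpha$ against a population outside part (ii). The substance of the theorem is that $\mathcal N$ is closed: rational demands cannot approximate an irrational one by oscillating. Evaluating $\mathrm{TS}_N$ requires an optimization over rational consumers, for which we do not claim an efficient algorithm. Any lower bound on $\mathrm{TS}_N$ also yields a valid test.

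\subsection{An Experiment with Four Budgets}
Now let the analyst choose the budgets. Given the consumer, each report is a fresh draw from $k_b$, which has mean $x(b)$ and second moment at most $M(b)$ at every $b$.

Fix $L\ge3$, $\beta\in(0,1]$, and a box $K$ in the interior of a box $K^+$. We consider populations whose demands have $C^{1,\beta}(K^+)$ norm at most $\Lambda$, where $\Lambda$ exceeds the norm of the equal-share Cobb--Douglas demand. Define $\Delta\ge0$ by $\Delta^2=\E\|S(b)-S(b)^\top\|^2$, with $b$ uniform on $K$.

For each subject, draw $b$ uniformly from $K$ and two independent vectors uniformly from $\{-1,1\}^L$. For each of the two vectors $v=(v_p,v_y)$, offer the budgets $b\pm hv$, record the reports $c^\pm$, and form
\[
\hat G=\frac{(c^+-c^-)v_p^\top+v_y\,c^+(c^-)^\top}{2h},\qquad \hat A=\hat G-\hat G^\top.
\]
Let $U=\tr(\hat A_1^\top\hat A_2)$ be the inner product of the two resulting matrices, and let $\bar U$ be its average over subjects.

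\begin{thm}\label{t:rate}
Let $\alpha\in(0,1/2)$ and $h=N^{-1/(4\beta+4)}$.
\begin{enumerate}
\item There are constants $C_1,C_2$ such that, for large $N$, rejecting when $\bar U>C_1h^{2\beta}$ has level $\alpha$ when $\Delta=0$ and power at least $1-\alpha$ when $\Delta\ge C_2N^{-\beta/(4\beta+4)}$.
\item Fix any $T$. Let subjects be examined one after another, each on $T$ budgets that may be chosen adaptively. There is $c>0$ such that, for large $N$, no design and test can have both level $\alpha$ over rational populations and power $1-\alpha$ whenever $\Delta\ge cN^{-\beta/(4\beta+4)}$.
\end{enumerate}
\end{thm}

\section{Measurement Error in Different Data Sets}\label{s:data}

\subsection{Complete Errors}
In the next result, \emph{common} means the same for all consumers. A common object may depend on the budget and need not be known.

\begin{prop}\label{p:complete}
A population is complete if, at almost every budget, one of the following holds.
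\begin{enumerate}
\item The report is $c=x+w$, and $w$ has a common law.
\item The report is $c_l=x_l\epsilon_l$, and the positive vector $\epsilon$ has a common law with finite moments of all orders.
\item The density of $k_b$ is proportional to $e^{\eta\cdot c}\nu(c)$, where $\eta$ is specific to the consumer and $\nu$ is common and positive on an open set.
\item We have $k_b=a\delta_x+(1-a)H(\cdot\mid x)$ for a common $a>1/2$ and an arbitrary common kernel $H$.
\end{enumerate}
A population is complete of order two if $k_b$ is normal with mean $x$ and covariance $\tau^2\Sigma$, where $\Sigma\ne0$ is common and $\tau$ is specific to the consumer.
\end{prop}

Case (iii) includes normal trembles truncated to the budget set, which are nonclassical. Case (iv) describes occasional mistakes of any form. By the last statement, six observations suffice when some subjects are more careless than others and their errors are normal.

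\subsection{Other Forms of Measurement Error}
The proofs of Theorems~\ref{t:sym} and~\ref{t:neg}(i) use only expectations of products of functions that are affine in the reports. They remain valid if $c_t$ has mean $x(b_t)$, and second moment at most $M(b_t)$, conditionally on the consumer, all of her budgets, and her earlier reports. The precision of the reports may then change with learning or fatigue.

Budgets may also be mismeasured. Suppose that the recorded budget is drawn from a known kernel given the true one, independently of everything else, and that this kernel is injective on finite signed measures. An additive error in log prices with a nonvanishing characteristic function is an example. Applying injectivity to one observation at a time shows that the recorded panel determines $P_T(\Pi)$. Our identification results then apply unchanged.

\section{Relation to the Literature}\label{s:lit}

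The closest work is \citet{AK}, who characterize RP models with centered errors by moment conditions and test them with the method of \citet{Sc}. Their test has power against the populations that violate their null hypothesis. Our results say when irrational populations do violate such a hypothesis. \citet{V85} and \citet{ELS} work with parametric errors, and \citet{GMT} allow mean-zero errors when inferring rationality from a sample of a demand function's choices. For choice under risk, \citet{ET} and \citet{OSSW} show how little can be refuted under weak assumptions on noise.

A second literature tests rationality in cross-sections with unrestricted heterogeneity. \citet{KS} consider finitely many budgets, and \citet{DHN} test negativity. \citet{MM} derive restrictions from moments of demand, and our use of polynomials in demand follows theirs. \citet{Ko} shows that the average Slutsky matrix cannot refute symmetry, while \citet{GS} propose a necessary condition in terms of quantiles. These papers do not give conditions that are necessary and sufficient for the rationality of the individuals observed. To our knowledge, Theorems~\ref{t:sym} and~\ref{t:main} are the first such results under errors of unknown distribution.

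We borrow several tools. Identification from units whose regressors barely move appears in \citet{Ev} and \citet{HW}. \citet{HS} identify nonclassical errors under completeness, which they require of all candidate models. \citet{VS} show that four draws determine a finite mixture with linearly independent components among all finite mixtures. \citet{Ne} studies such rigidity against arbitrary mixing laws, with completeness among his conditions. The first step of our Lemma~\ref{l:dec} is a result of this kind, proved by the flat-extension idea of \citet{CF}, and we claim no novelty for it. Moment matching across a population is used by \citet{TKV}. Our first statistic is a distance between mean embeddings \citep{Gr}, and our testing lower bound uses the random perturbations of \citet{IS}.

\section{Conclusion}\label{s:con}

Under Lipschitz behavior and complete errors, a panel with four observations per consumer contains the whole answer to whether the population maximizes utility, even though the error distribution is unknown. Symmetry is decided under any centered and serially independent errors, and negativity is decided up to order $T^{-2}$. Errors of unknown distribution in prices or total expenditure, and dynamic models, are not covered by our results.

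\appendix
\section{Appendix}

Throughout, $\phi_\varepsilon$ is a standard mollifier on $\R^L$ supported in the ball of radius $\varepsilon$. By Fubini's theorem, we pass freely between ``for almost every consumer, at almost every budget'' and the same statement in the reverse order.

\subsection{Proof of Lemma~\ref{l:slutsky}}
\emph{Part (i).} Write $S=S(b^\circ)$. Suppose that some points $u_0,\dots,u_m=u_0$ in $\R^n$ satisfy
\begin{equation}\label{e:poly}
\sum_{j<m}(u_{j+1}-u_j)^\top Su_j=-m\gamma<0 .
\end{equation}
We show that every set $B_0$ of full measure then contains a strict cycle of length $m$. This is enough. If $v^\top Sv>0$, then \eqref{e:poly} holds with $m=2$, $u_0=0$ and $u_1=v$. If $S_{ij}\neq S_{ji}$, then $\oint(Su)\cdot du<0$ along a suitably oriented circle in the $(i,j)$ plane, and \eqref{e:poly} holds for a fine inscribed polygon.

By \eqref{e:poly}, there are numbers $\eta_0,\dots,\eta_m=\eta_0$ with $\eta_{j+1}-\eta_j=(u_{j+1}-u_j)^\top Su_j+\gamma$. For small $h>0$ and $a=(q,w)$ with $|a-b^\circ|\le h$, set
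\[
b_j(a)=\left(q+hu_j,\ w+h\,u_j\cdot\ell(a)+h^2\eta_j\right).
\]
Since $\ell(a)=\ell(b^\circ)+O(h)$, we have $\ell(b_j)=\ell(a)+hSu_j+O(h^2)$. Hence, uniformly in $a$,
\begin{align*}
\sigma(b_j,b_{j+1})&=h(u_{j+1}-u_j)\cdot(\ell(a)-x(b_j))+h^2(\eta_{j+1}-\eta_j)\\
&=h^2\gamma-h(u_{j+1}-u_j)\cdot(x(b_j)-\ell(b_j))+O(h^3).
\end{align*}
Each map $a\mapsto b_j(a)$ is affine with linear part $I+O(h)$, and it takes values within $Ch$ of $b^\circ$. For fixed $\delta>0$, the points of that ball that lie outside $B_0$ or have $|x-\ell|>\delta h$ form a set of measure $o(h^L)$. So for small $h$ there is an $a$ for which every $b_j(a)$ avoids this set. If $\delta$ is small enough, these budgets form a strict cycle.

\emph{Part (ii).} We use Corollary 1 of \citet{Ho}. It states that a locally Lipschitz map $\R^L_{++}\times\R_{++}\to\R^L_+$ satisfying Walras' law is the single-valued demand of a utility function if its Slutsky matrix is symmetric and negative semidefinite almost everywhere. Append the numeraire to $x$ and extend by homogeneity of degree zero. By homogeneity and Walras' law, the resulting Slutsky matrix at $p_L=1$ is $J^\top SJ$ with $J=[I,\,-p]$. So the corollary applies. If $\sigma(b,b')>0$, then the bundle chosen at $b$ is affordable at $b'$ and differs from the unique maximizer there. Utility thus rises strictly from $b$ to $b'$, and no strict cycle exists. \qed

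\subsection{Proof of Theorem~\ref{t:rec}}

\begin{lem}\label{l:mom}
Let $\Pi\sim_T\tP$. There is a set $B_1$ of full measure such that, for all $b_1,\dots,b_T\in B_1$, distinct or not, the measure $\E[\bigotimes_tf(b_t)k_{b_t}]$ is the same under $\Pi$ and $\tP$.
\end{lem}

\begin{proof}
Let $\mathcal G$ consist of the functions $e^{iv\cdot c}$ with $v$ rational. For $g\in\mathcal G$, put
\[
Y_\varepsilon(b,g)=\int\phi_\varepsilon(b-b')g(c)\,\kappa(db',dc).
\]
For fixed $b$, this is bounded uniformly over consumers and small $\varepsilon$. By Lebesgue's differentiation theorem, there is a set $B_1$ of full measure such that $Y_\varepsilon(b,g)\to f(b)k_b(g)$ almost surely under both populations, for all $b\in B_1$ and $g\in\mathcal G$. The expectation of $\prod_tY_\varepsilon(b_t,g_t)$ is an integral against $P_T$, so it is the same under both. By bounded convergence, the two measures have the same Fourier transform at rational points. They are therefore equal.
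\end{proof}

\begin{lem}\label{l:dec}
Let $\Pi$ be complete of order $r$, let $T\ge2r+2$, and let $\tP\sim_T\Pi$. Take integers $n_1,\dots,n_m\ge r$ that sum to $T$. For almost all $(b_1,\dots,b_m)$ and all bounded Borel functions $F_j$, the expectation
\[
\E\Big[\prod_{j\le m}f(b_j)^{n_j}F_j(k_{b_j})\Big]
\]
is the same under $\Pi$ and $\tP$.
\end{lem}

\begin{proof}
Let $\mathcal P_d$ be the span of the functions $k\mapsto k(g_1)\cdots k(g_d)$ with $g_i$ real, bounded and Borel. These spaces increase with $d$ because $k(1)=1$.

Step 1. Fix a budget $b\in B_1$ at which completeness holds. Define $\pi_b(A)=\E_\Pi[f(b)^T1\{k_b\in A\}]$, and define $\tilde\pi_b$ likewise from $\tP$. By Lemma~\ref{l:mom}, these measures agree on $\mathcal P_T$. The weight $f(b)^T$ is bounded above and away from zero. So completeness and the Hahn--Banach theorem make $\mathcal P_r$ dense in $L^q(\pi_b)$ for every $q\in[1,\infty)$.

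The identity map on $\mathcal P_r$ preserves $L^2$ norms. It thus extends to a linear isometry $V:L^2(\pi_b)\to L^2(\tilde\pi_b)$. Given $Q\in\mathcal P_{r+1}$, choose $Q_i\in\mathcal P_r$ converging to $Q$ in $L^2(\pi_b)$. Since $(Q-Q_i)^2\in\mathcal P_{2r+2}$, they converge to $Q$ in $L^2(\tilde\pi_b)$ as well. Hence $VQ=Q$.

It follows that $V(aQ)=a\,VQ$ for $a\in\mathcal P_1$ and $Q\in\mathcal P_r$. Because $a$ is bounded, this identity extends to all $Q\in L^2(\pi_b)$. By induction, $VQ=Q$ for every $Q\in\bigcup_d\mathcal P_d$, and so
\[
\int Q\,d\tilde\pi_b=\langle VQ,V1\rangle=\langle Q,1\rangle=\int Q\,d\pi_b .
\]
These functions form an algebra of bounded functions that generates the Borel $\sigma$-field on probability measures. Therefore $\tilde\pi_b=\pi_b$.

Step 2. Let each $b_j$ be as in Step 1, and choose $Q_{j,i}\in\mathcal P_r$ converging to $F_j$ in $L^m(\pi_{b_j})$. By Step 1 and the lower bound on $f$, we have $Q_{j,i}(k_{b_j})\to F_j(k_{b_j})$ in both $L^m(\Pi)$ and $L^m(\tP)$. Lemma~\ref{l:mom}, with $b_j$ repeated $n_j$ times, gives the claim with $Q_{j,i}$ in place of $F_j$. H\"older's inequality lets us pass to the limit.
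\end{proof}

To prove the theorem, apply Lemma~\ref{l:dec} with $r=1$, $m=T$, $n_t=1$ and
\[
F_t(k)=1\{\text{the mean of }k\text{ lies in }A_t\}\,k(C_t).
\]
Integrating over $(b_1,\dots,b_T)$ in any Borel set shows that the two laws of the array agree on product sets. \qed

\subsection{Proof of Theorem~\ref{t:sym}}

Put $\omega=(f,z)$ with $z=fx$.

\begin{lem}\label{l:der}
Let $\Pi$ be regular, let $T$ be even, and let $\tP\sim_T\Pi$. Then $\omega\in W^{1,T}_{\mathrm{loc}}(B)$ for $\tP$-almost every consumer. For almost every $b$, every polynomial of degree at most $T$ in $(\omega(b),D\omega(b))$ has the same expectation under $\Pi$ and $\tP$.
\end{lem}

\begin{proof}
Let $\omega_\varepsilon=\phi_\varepsilon*\omega$ and $j_\varepsilon(b)=(\omega_\varepsilon(b),D\omega_\varepsilon(b))$. By centering, each entry of $j_\varepsilon(b)$ has the form $\int g\,d\kappa$. Here $g$ is affine in $c$ and compactly supported in the budget, and $\int|g|\,d\kappa$ is bounded over consumers. The expectation of a product of at most $T$ such entries is an integral against $P_T$. So polynomials of degree at most $T$ in these entries have the same expectation under both populations.

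Since $T$ is even, $\|D\omega_\varepsilon(b)\|^T$ is such a polynomial. Under $\Pi$ it is bounded on each box $K$, uniformly in small $\varepsilon$. By Fatou's lemma, $\liminf_i\int_K\|D\omega_{1/i}\|^T<\infty$ for $\tP$-almost every consumer. Weak compactness then gives $\omega\in W^{1,T}_{\mathrm{loc}}$.

Consequently, for almost every $b$, $j_\varepsilon(b)\to(\omega(b),D\omega(b))$ almost surely under both populations. Under $\Pi$ the convergence is bounded, so $j_\varepsilon(b)$ is Cauchy in $L^T(\Pi)$. The quantity $|j_\varepsilon(b)-j_{\varepsilon'}(b)|^T$ is again a polynomial of degree $T$, so $j_\varepsilon(b)$ is also Cauchy in $L^T(\tP)$. Thus it converges in $L^T$ under both populations, and its moments of order at most $T$ converge.
\end{proof}

Take $T=4$. The functions $f$, $1/f$ and $z$ are locally bounded, so $x=z/f\in W^{1,4}_{\mathrm{loc}}$. Such a function is approximately differentiable almost everywhere, and its approximate derivative equals its weak derivative \citep[Section 6.1]{EG}. The quotient rule gives
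\begin{equation}\label{e:W}
f^3S=f^2D_pz-fz(\nabla_pf)^\top+f(\partial_yz)z^\top-(\partial_yf)zz^\top .
\end{equation}
The last term is symmetric, which yields \eqref{e:G}. Hence $f^4\|S-S^\top\|^2$ is a polynomial of degree four in $(\omega,D\omega)$, and Lemma~\ref{l:der} applies. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Apply Lemma~\ref{l:dec} with $T=2r+2$, $m=2$ and $n_1=n_2=r+1$. The weights are positive. So, for almost every $(b,b')$, the laws of $(x(b),x(b'))$ under $\Pi$ and $\tP$ have the same null sets. This has two consequences.

First, for $\tP$-almost every consumer and each $K$ in a countable family of boxes exhausting $B$, we have $|x(b)-x(b')|\le\Lambda_K|b-b'|$ for almost all $(b,b')\in K^2$. Averaging over small balls gives the same inequality at all pairs of interior Lebesgue points. So $x$ has a locally Lipschitz version, which we adopt. This changes neither $\kappa$ nor rationality.

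Second, for almost every $(b,b')$, the event that $b$ and $b'$ form a strict cycle is null under $\Pi$ if and only if it is null under $\tP$.

Now suppose that one of the two populations is rational, and consider the other. For almost every consumer in it, almost no pair of budgets forms a strict cycle. Her demand is continuous, so the set of such pairs is open and hence empty. By Lemma~\ref{l:slutsky}(i), her Slutsky matrix is negative semidefinite almost everywhere. In the rational population, $S$ is symmetric by Lemma~\ref{l:slutsky}(i), so Theorem~\ref{t:sym} makes it symmetric in the other population too. Lemma~\ref{l:slutsky}(ii) completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:neg}}
\emph{Part (i).} By Theorem~\ref{t:sym} and Lemma~\ref{l:slutsky}(i), $W=f^3S$ is symmetric under both populations and negative semidefinite under $\tP$. Under $\Pi$, its eigenvalues lie in $[-\Gamma,\Gamma]$ almost everywhere on $K$, for a constant $\Gamma$ with the stated dependence.

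Let $T'$ be the largest even integer not exceeding $T$. Let $d$ be the largest odd integer with $3d\le T'$, so that $d\ge T/9$. With $\mathsf T_d$ the Chebyshev polynomial of degree $d$, define
\[
Q(s)=\frac{\Gamma}{2d^2}\left(\mathsf T_d(1+2s/\Gamma)-1\right).
\]
Because $d$ is odd, $Q\le0$ on $(-\infty,0]$. On $[-\Gamma,0]$ we have $Q\ge-\Gamma/d^2$. For $s\ge0$ we have $Q(s)\ge s$, since $\mathsf T_d$ is convex on $[1,\infty)$ and $\mathsf T_d'(1)=d^2$. Thus $Q(s)\ge s_+-\Gamma/d^2$ on $[-\Gamma,\Gamma]$.

By \eqref{e:W}, $\tr Q(W)$ is a polynomial of degree at most $T'$ in $(\omega,D\omega)$. Lemma~\ref{l:der} gives
\[
\underline f(b)^3\,\E_\Pi[\lambda_+(S(b))]-n\Gamma/d^2\le\E_\Pi[\tr Q(W)]=\E_{\tP}[\tr Q(W)]\le0 .
\]

\emph{Two devices.} All remaining examples use the common budget density $f_0$. If $\kappa_\theta$ is affine in a parameter $\theta$, then $\kappa_\theta^{\otimes T}$ is a polynomial of degree $T$ in $\theta$. Two laws of $\theta$ with equal moments up to order $T$ then yield populations that are $\sim_T$. Under all-or-nothing errors, $\kappa$ is affine in $x$.

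Next, let $\xi(q,m)\in[0,m/q]$ be a locally Lipschitz two-good demand at price $q$ and income $m$. Write $s_\xi=\partial_q\xi+\xi\,\partial_m\xi$. With $P=(p_2\cdots p_n)^{1/n}$, which equals one if $n=1$, define
\begin{equation}\label{e:lift}
x_1=\xi(p_1/P,\,y/P),\qquad x_l=\frac{y-p_1x_1}{np_l}\quad(2\le l\le n).
\end{equation}
Then $x$ is affine in $\xi$, and $S_{11}=s_\xi/P$. Moreover, $x$ is rational if $s_\xi\le0$ almost everywhere. Indeed, $\xi$ then has no strict cycle, by Lemma~\ref{l:slutsky}(ii). The inequality $n^{-1}\sum_{l=2}^Lp'_l/p_l\ge P'/P$ between arithmetic and geometric means gives
\[
\sigma(b,b')/P'\le m'-m-(q'-q)\xi(q,m).
\]
So a strict cycle for $x$ would give one for $\xi$.

\emph{Part (ii).} Let $u(q)$ be $q/(1+q)-1/2$ truncated to $[-1/4,1/4]$. For $|\theta|\le1$, put
\[
\xi_\theta(q,m)=\frac mq\left(\frac12+(1+\theta)u(q)\right).
\]
On $1/3<q<3$ we have $qu'=1/4-u^2$. Therefore
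\[
\frac{q^2}{m}s_{\xi_\theta}=
\begin{cases}\theta\left(1/4+(1+\theta)u^2\right),&1/3<q<3,\\ (1+\theta)^2/16-1/4,&q<1/3\text{ or }q>3.\end{cases}
\]
Apply \eqref{e:lift}, and use all-or-nothing errors. The consumer is rational for $\theta\in[-1,0]$. For $\theta>0$, she has $S_{11}\ge c\theta$ on a fixed box $K_0$.

Let $\theta_j=(\cos(j\pi/T)-1)/2$ for $j=0,\dots,T$, and let $a=T^{-2}$. Let $w_j$ be the Lagrange weights, for which $Q(a)=\sum_jw_jQ(\theta_j)$ whenever $\deg Q\le T$. They sum to one. The sign of $w_j$ is $(-1)^j$, because $a>\theta_0>\dots>\theta_T$. Hence
\[
\sum_j|w_j|=\mathsf T_T(1+2a)=\cosh(2T\operatorname{arsinh}(1/T))\le\cosh2<4 .
\]
The measures $\delta_a+\sum_jw_j^-\delta_{\theta_j}$ and $\sum_jw_j^+\delta_{\theta_j}$ have the same moments up to order $T$, and their common mass is below $5/2$. After normalization, the second gives a rational population. The first puts mass above $2/5$ on $\theta=T^{-2}$. Its Slutsky matrices are symmetric by part (i), so $\lambda_+(S)\ge S_{11}$. \qed

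\subsection{Proof of Theorem~\ref{t:sharp}}
\emph{Part (i).} Let $\xi^0=m/(2q)$, so that $s_{\xi^0}=-m/(4q^2)$. We construct a smooth, compactly supported and uniformly small function $g$ such that $\xi_\theta=\xi^0+\theta g$ has two properties. First, $s_{\xi_\theta}\le0$ everywhere for $\theta\in\{0,\pm2\}$. Second, $s_{\xi_\theta}>0$ somewhere for each $\theta\in\{\pm1\}$.

It suffices to find, in any closed disc $D\subset\R^2_{++}$, a function $g_1$ supported in $D$ that has the first property, and the second for $\theta=1$. We then subtract from $g_1$ a second such function supported in a disjoint disc.

Let $o=(q^\circ,m^\circ)$ be the center of $D$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in $D$ and equal to one near $o$. For $0<\delta\le1$, let $\psi$ be a smooth function with values in $[0,1]$ and $\psi(o)=1$, supported where $\chi=1$ and $|\xi^0-\xi^0(o)|\le\delta/8$. Put $a=\xi^0(o)+3\delta/2$ and $H(t)=-\varepsilon\tanh(At/\varepsilon)$, where $0<\varepsilon\le\delta/16$ and $A>0$. Define
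\[
g_1=\delta\chi+\psi\,H\big(m-m^\circ-a(q-q^\circ)\big).
\]
For $|\theta|\le2$ and $\xi_\theta=\xi^0+\theta g_1$, differentiation gives
\[
s_{\xi_\theta}=s_{\xi^0}+\psi H'\,\theta(\xi_\theta-a)+R,\qquad|R|\le C(\delta+\varepsilon\sup|\nabla\psi|).
\]
Here $R$ vanishes outside $D$, and $C$ depends only on $D$ and $\chi$. Choose $\delta$, then $\psi$, then $\varepsilon$, so that $|R|<|s_{\xi^0}|$ on $D$ for every $A$.

On the support of $\psi$, the quantity $\xi_\theta-a$ is within $\delta/4$ of $(\theta-3/2)\delta$. So $\theta(\xi_\theta-a)\ge0$ there for $\theta\in\{0,\pm2\}$. Since $H'<0$, we get $s_{\xi_\theta}<0$ for these values. For $\theta=1$, the middle term at $o$ is at least $A\delta/4$, and a large $A$ makes $s_{\xi_1}(o)>0$.

Let $x^\theta$ be obtained from $\xi^0+\theta g$ by \eqref{e:lift}. It is a demand when $\delta$ is small, and it is rational for $\theta\in\{0,\pm2\}$. For $\theta=\pm1$, it violates the weak axiom by Lemma~\ref{l:slutsky}(i).

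Let $k^\pm_b$ be the law of the report with coordinates $x_l^{\pm1}(b)+(y/p_l)\epsilon_l$, where the $\epsilon_l$ are independent logistic variables with scale $1/4$. The logarithm of the logistic density is Lipschitz, and the budget shares of $x^1$ and $x^{-1}$ differ by $O(\delta)$ uniformly. So for small $\delta$ we have $k_b^+\le3k_b^-$ and $k_b^-\le3k_b^+$. Therefore
\[
k^\theta_b=\tfrac{1+\theta}2k_b^++\tfrac{1-\theta}2k_b^-
\]
is a probability measure for $|\theta|\le2$. It has mean $x^\theta(b)$ and obeys the moment bound.

Let $\Pi$ make $\theta=\pm1$ equally likely. It is regular, and it is complete by Proposition~\ref{p:complete}(i). Let $\tP$ give probability $3/4$ to $\theta=0$ and $1/8$ to each of $\theta=\pm2$. It is rational. The first three moments of $\theta$ are $0,1,0$ in both cases, so $\Pi\sim_3\tP$.

\emph{Part (ii).} Let $v=\log y-L^{-1}\sum_{l\le n}\log p_l$. For small $\theta\in\R^2$, consider the budget shares
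\[
s_1=1/L+\theta_1\sin v,\qquad s_2=1/L+\theta_2,\qquad s_l=1/L\quad(2<l\le n).
\]
Substituting $x_l=s_ly/p_l$ gives
\[
\frac{p_ip_j}{y}S_{ij}=s_is_j-1\{i=j\}s_i+1\{i=1\}\,\theta_1(s_j-1/L)\cos v .
\]
This matrix is negative definite at $\theta=0$, and hence at all budgets when $\theta$ is small. Its only asymmetry is $\theta_1\theta_2\cos v$. So the demand is rational if $\theta_1\theta_2=0$, and asymmetric almost everywhere otherwise.

Use all-or-nothing errors and a small $a>0$. The uniform law on the four points $(\pm a,\pm a)$ has the same moments up to order three as the uniform law on $(\pm\sqrt2a,0)$ and $(0,\pm\sqrt2a)$.

\emph{Part (iii).} Take an even $J>\max\{T,3\}$. Let $z_1,\dots,z_J$ be the vertices, in cyclic order, of a convex polygon in $\{z\in\R^L_{++}:\sum_lz_l=1\}$. Write $\rho(b,z)=y-(p,1)\cdot z$, and call $z$ affordable if $\rho(b,z)\ge0$. Fix a list of the midpoints of all pairs of nonadjacent vertices.

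A consumer of type $\theta\in\{0,1\}^J$ selects a point $z(b)$ as follows. If a listed midpoint is affordable, she selects the first such midpoint. Otherwise the affordable vertices are pairwise adjacent, so there are at most two. From $\{z_j,z_{j+1}\}$ she selects $z_{j+1}$ if $\theta_j=1$, and $z_j$ otherwise. She selects a lone affordable vertex if there is one, and the origin if there is none. She spends the rest on the numeraire. Then
\[
\sigma(b,b')=\rho(b',z(b))-\rho(b,z(b)).
\]

If $\theta$ is not constant, her comparisons of adjacent vertices are acyclic. So $z(b)$ is the best affordable point under a fixed strict ranking. Along a strict cycle the rank of $z(b)$ could never fall, so $z(b)$ would be constant. But then $\rho$ would rise at every step, which is impossible. Hence she is rational.

Now let $\theta=(1,\dots,1)$. Each edge of the polygon is its cheapest face at some positive price vector. By perturbing that price vector and the income, for small $\varepsilon$ we find budgets $b_j$ with
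\[
\rho(b_j,z_j)=2\varepsilon,\qquad\rho(b_j,z_{j+1})=\varepsilon,
\]
and with $\rho<0$ at all other vertices and listed midpoints. Then $\sigma(b_j,b_{j+1})=\varepsilon$ for every $j$. This strict cycle survives small changes in the budgets, so she is not rational.

Let $\theta$ be uniform on the vectors of even parity under $\Pi$, and on those of odd parity under $\tP$. Since $J$ is even, both constant vectors have even parity. Thus $\tP$ is rational and $\Pi$ is not. Each choice depends on at most one coordinate of $\theta$, and any $J-1$ coordinates are uniform under both laws. Hence $\Pi\sim_T\tP$. \qed

\subsection{Proof of Theorem~\ref{t:test}}

\begin{lem}\label{l:compact}
The set of consumers with rational demands is compact under weak convergence.
\end{lem}

\begin{proof}
Assumption~\ref{a:2} makes the set tight. Let $\kappa_i\to\kappa$, where $x_i$ has no strict cycle on a set $B_i$ of full measure. The density bounds pass to the limit, and $f_i\to f$ weak-$*$ in $L^\infty_{\mathrm{loc}}$. The second-moment bound passes to the limit by lower semicontinuity. By uniform integrability, $f_ix_i\to fx$ in the sense of distributions, where $x(b)$ is the mean of the limiting $k_b$. We must show that $x$ agrees almost everywhere with a rational demand.

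Let $G_i$ be the graph of $x_i$ over $B_i$. Along a subsequence, the $G_i$ converge in the sense of closed convergence to a closed set $G\subset B\times\R^n$ \citep{Hi}. This means that each point of $G$ is a limit of points of $G_i$, and that every cluster point of such a sequence lies in $G$. A strict cycle is defined by finitely many strict inequalities. So no finite list of points of $G$ forms one.

We claim that the fiber $G(b)$ has at most one point for almost every $b$. For a rational vector $e=(v,t)\in\R^n\times\R$, let
\[
N_e=\{b:\ v\cdot x<t<v\cdot\tilde x\text{ for some }x,\tilde x\in G(b)\}.
\]
This is a Borel set, and the sets $N_e$ cover all budgets whose fibers have two points. Suppose that $b$ and $b'=b+\rho e$ both lie in $N_e$, with $\rho>0$. Choose $x\in G(b)$ with $v\cdot x<t$, and $\tilde x\in G(b')$ with $v\cdot\tilde x>t$. The two slacks are $\rho(t-v\cdot x)>0$ and $\rho(v\cdot\tilde x-t)>0$, so these points form a strict cycle. Hence each line parallel to $e$ meets $N_e$ at most once. By Fubini's theorem $N_e$ is null, which proves the claim.

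For $b\in\bigcap_iB_i$, the sequence $x_i(b)$ lies in the compact set $X(b)$, and its cluster points lie in $G(b)$. So $x_i$ converges almost everywhere to a rational demand $x^*$. Bounded convergence and the weak-$*$ convergence of $f_i$ give $f_ix_i\to fx^*$ in distributions. Thus $x=x^*$ almost everywhere.
\end{proof}

By Lemma~\ref{l:compact}, the rational populations form a weakly compact set. The map $\mu$ is continuous, so $\mathcal N$ is compact. Since $\mu(\Pi)$ determines $P_T(\Pi)$, we get $\delta>0$ in part (ii).

Let $D=|N^{-1}\sum_i\Phi(Z_i)-\mu(\Pi)|$. Then $\E D\le N^{-1/2}$, and changing one panel changes $D$ by at most $2/N$. The bounded-differences inequality \citep{Mc} gives
\[
\Pr(\sqrt ND>1+t)\le e^{-t^2/2}\qquad(t\ge0).
\]
Under the null, $\mathrm{TS}_N\le\sqrt ND$. Under the alternative, $\mathrm{TS}_N\ge\sqrt N(\delta-D)$. These inequalities prove (i) and (ii). The last assertion follows from Theorems~\ref{t:sym} and~\ref{t:main} and Lemma~\ref{l:slutsky}(i). \qed

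\subsection{Proof of Theorem~\ref{t:rate}}
\emph{Part (i).} Given the consumer, $b$ and $v$, the reports $c^\pm$ are independent with means $x\pm hd+O(h^{1+\beta})$, where $d=Dx(b)v$. We have
\[
(x+hd)(x-hd)^\top-(x-hd)(x+hd)^\top=2h(dx^\top-xd^\top).
\]
Averaging over $v$ gives $\E[dv_p^\top]=D_px$ and $\E[v_yd]=\partial_yx$. So, given the consumer and $b$, the matrix $\hat A$ has mean $S-S^\top+O(h^\beta)$ and second moment $O(h^{-2})$.

The matrices $\hat A_1$ and $\hat A_2$ are conditionally independent with the same law. Therefore $\E U\ge0$, $|\sqrt{\E U}-\Delta|\le Ch^\beta$, and $\E U^2\le Ch^{-4}$. The standard deviation of $\bar U$ is at most $CN^{-1/2}h^{-2}=Ch^{2\beta}$. Chebyshev's inequality gives both claims.

\emph{Part (ii).} Use all-or-nothing errors. Under the null, everyone has the equal-share Cobb--Douglas demand $x^0$. For the alternative, fill at least half of $K$ with disjoint cubes of side $h$ and centers $a_j$. Let $g\neq0$ be smooth and supported in the open unit cube centered at the origin. Each consumer draws independent fair signs $\epsilon_j$ and has
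\[
x_1(b)=x^0_1(b)+\rho h^{1+\beta}\sum_j\epsilon_j\,g\left(\frac{b-a_j}h\right),\qquad x_l=x_l^0\quad(2\le l\le n).
\]
For small $\rho>0$, this is a demand with $C^{1,\beta}$ norm at most $\Lambda$. On the $j$th cube,
\[
S_{12}-S_{21}=\rho h^\beta\epsilon_j\left(\partial_{p_2}g+x_2^0(a_j)\,\partial_yg\right)\left(\frac{b-a_j}h\right)+O(\rho h^{1+\beta}).
\]
No directional derivative of $g$ vanishes identically, and $x^0_2$ is bounded on $K$. So $\Delta\ge c'\rho h^\beta$ for large $N$ and a constant $c'>0$.

Condition on the data from earlier subjects. The factors that come from the design cancel in the likelihood ratio. For the current subject, this ratio equals
\[
\E_\epsilon\prod_{t\le T}(1+\epsilon_{j(t)}\gamma_t),\qquad|\gamma_t|\le C\rho h^{1+\beta}.
\]
Here $j(t)$ is the cube containing the $t$th budget, and $\gamma_t$ is a function of that budget and report, equal to zero outside the cubes. The linear terms average to zero, so the ratio is $1+O(\rho^2h^{2+2\beta})$, with a constant depending on $T$.

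The conditional Kullback--Leibler divergence is at most the $\chi^2$ divergence, which is $O(\rho^4h^{4+4\beta})=O(\rho^4/N)$. By the chain rule, the total divergence is $O(\rho^4)$. For small $\rho$, Pinsker's inequality puts the total variation distance below $1-2\alpha$. So no test has both error probabilities at most $\alpha$. \qed

\subsection{Proof of Proposition~\ref{p:complete}}
Suppose that $\E[\Psi k_b]=0$, with $\Psi=\Psi(k_b)$ integrable. In cases (i), (ii) and (iv), $k_b$ is a function of $x$. It then suffices to show that the signed measure $\lambda=\E[\Psi1\{x\in\cdot\}]$ on the compact set $X(b)$ is zero.

In case (i), the Fourier transform of $\lambda$ vanishes near the origin, where the characteristic function of $w$ does not. That transform is entire, so $\lambda=0$. In case (ii), integrating any monomial $c^\gamma$ gives $\E[\epsilon^\gamma]\int x^\gamma d\lambda=0$. All moments of $\lambda$ therefore vanish. In case (iv), taking total variation norms in $a\lambda=-(1-a)\lambda H$ gives $a\|\lambda\|\le(1-a)\|\lambda\|$, so $\lambda=0$.

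In case (iii), let $Z(\eta)$ be the normalizing constant. For almost every $c$ in an open set, $\E[\Psi e^{\eta\cdot c}/Z(\eta)]$ converges absolutely and equals zero. Uniqueness of Laplace transforms gives $\Psi=0$.

In the normal case, suppose that $\E[\Psi k_b^{\otimes2}]=0$. Its Fourier transform at $(v/2+u,\,v/2-u)$ is
\[
\E\left[\Psi\,e^{iv\cdot x-t\tau^2}\right]=0,\qquad t=\tfrac14v^\top\Sigma v+u^\top\Sigma u .
\]
The pair $(x,\tau^2)$ is bounded, so the left side is an entire function of $(v,t)$. It vanishes on an open subset of $\R^{n+1}$, and hence everywhere. Thus $\Psi=0$. \qed

\end{document}
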